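\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dn}{\partial_\nu}
\newcommand{\tg}{\nabla_\Gamma}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Boundary stabilization of the critical JMGT equation with an undissipated Robin part: a proof by Rellich's identity}
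\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Jordan--Moore--Gibson--Thompson (JMGT) equation is a third--order in time model of high intensity ultrasound. In the critical case the medium provides no damping. Bongarti and Lasiecka showed that an absorbing condition on part of the boundary restores exponential stability, both of the linear flow at two levels of regularity and of the nonlinear flow for data small at the lower level, provided that the remaining Robin part is convex and star--shaped.

We give a simpler proof. Decay at the lower level is deduced from Rellich's identity for the Helmholtz operator, with no microlocal trace estimate and no unique continuation theorem for the wave equation. The higher level follows from a first--order ordinary differential equation. One contraction then gives global existence and decay together, assuming only that the lower energy and the maximum of the initial pressure are small. The boundary coefficients may be merely bounded, and the two parts of the boundary meet along a smooth interface.
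\end{abstract}

\noindent{\bf Keywords:} nonlinear acoustics, JMGT equation, boundary stabilization, Rellich identity, resolvent estimates.

\section{Introduction}

\subsection{The Model and Earlier Work}

Let $\Omega\subset\R^d$, $d=2,3$, be a bounded connected open set with smooth boundary $\Gamma$ and outward unit normal $\nu$. The JMGT equation for the acoustic pressure $u$ is
\begin{equation}\label{model}
\tau u_{ttt}+(\alpha-2ku)u_{tt}-c^2\Delta u-b\Delta u_t=2ku_t^2 ,
\end{equation}
where $\tau,c,b,k$ are positive constants and $\alpha\in L^\infty(\Omega)$. Its long--time behavior depends on
\[
\gamma(x)=\alpha(x)-\frac{\tau c^2}{b}.
\]
With conservative boundary conditions, linear and small nonlinear solutions decay exponentially if $\gamma$ has a positive lower bound, while the linear flow conserves an energy if $\gamma\equiv0$ \cite{KLM,KLP,MMT}. We assume only that $\gamma\geq0$, so decay has to come from the boundary. The boundary conditions are
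\begin{equation}\label{bc}
\lambda\dn u+\kappa_0u=0\ \text{ on }\Gamma_0,\qquad \dn u+\kappa_1u_t=0\ \text{ on }\Gamma_1 .
\end{equation}
Here $\lambda>0$, $\kappa_j\in L^\infty(\Gamma_j)$, $\kappa_0>0$ a.e., and $\kappa_1$ has a positive lower bound. The sets $\Gamma_0\neq\emptyset$ and $\Gamma_1$ are disjoint and relatively open, and their closures cover $\Gamma$. We take smoothness of the boundary to include this partition: the \emph{interface} $\mathcal I=\partial\Gamma_0=\partial\Gamma_1$ consists of finitely many points if $d=2$, and of finitely many disjoint smooth closed curves if $d=3$.

For a Dirichlet condition on $\Gamma_0$, the linear equation was stabilized in \cite{BL0,BLT}. The Robin condition is harder, because the usual multipliers leave tangential derivatives on $\Gamma_0$ that the energy does not control. Bongarti, Lasiecka and Rodrigues \cite{BLR} treated the linear Robin problem at the lower energy level. Bongarti and Lasiecka \cite{BL} obtained stability at two levels and applied it to \eqref{model}. Their paper is the reference for this result in the recent survey \cite{Kal}, and we know of no later simplification. Our purpose is to prove the theorems of \cite{BL} by more elementary means.

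\section{Main Results and Discussion}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$. A subscript such as $\Gamma$ or $\Gamma_1$ indicates $L^2$ of that set. Functions are complex--valued, and real data give real solutions. The notation $f\lesssim g$ means $f\leq Cg$, with $C$ independent of the functions, times and frequencies involved.

\subsection{Functional Setting}

Taking $t\sqrt{b/\tau}$ as the new time variable, we bring \eqref{model}--\eqref{bc} to the form
\begin{equation}\label{normal}
\begin{gathered}
u_{ttt}+(a+\gamma)u_{tt}-\Delta(u_t+au)=\beta(uu_{tt}+u_t^2),\\
\dn u+\kappa_0u=0\ \text{ on }\Gamma_0,\qquad \dn u+\kappa_1u_t=0\ \text{ on }\Gamma_1,
\end{gathered}
\end{equation}
with constants $a,\beta>0$. The functions $\gamma,\kappa_0,\kappa_1$ have only been multiplied by positive constants.

Let $V=H^1(\Omega)\subset L^2(\Omega)\subset V'$, and define $A,B:V\to V'$ by
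\[
\langle Au,\varphi\rangle=(\nabla u,\nabla\varphi)+(\kappa_0u,\varphi)_{\Gamma_0},\qquad
\langle Bv,\varphi\rangle=(\kappa_1v,\varphi)_{\Gamma_1}.
\]
We give $V$ the equivalent norm $\|u\|_V=\langle Au,u\rangle^{1/2}$. By Green's formula, for $u,v\in V$,
\begin{equation}\label{green}
Au+Bv\in L^2(\Omega)\iff
\begin{cases}\Delta u\in L^2(\Omega),\\
\dn u=-\kappa_0u\ \text{ on }\Gamma_0,\quad \dn u=-\kappa_1v\ \text{ on }\Gamma_1,\end{cases}
\end{equation}
where $\dn u\in L^2(\Gamma)$ is the weak normal derivative. In that case $Au+Bv=-\Delta u$.

The state $\Phi=(u,v,w)$ stands for $(u,u_t,u_{tt})$, and its initial value is $\Phi_0=(u_0,u_1,u_2)$. The phase spaces of \cite{BL} are, up to equivalence of norms,
\[
\HH=V\times V\times L^2(\Omega),\qquad
\HH_1=\{\Phi\in\HH:\ Au+Bv\in L^2(\Omega)\},
\]
with $\|\Phi\|_{\HH_1}^2=\|\Phi\|_\HH^2+\|\Delta u\|^2$. Following \cite{KLM,MMT}, we attach to each state the variables
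\[
z=v+au,\qquad y=w+av .
\]
Problem \eqref{normal} then reads $\Phi_t=\cA\Phi+\cF(\Phi,\Phi)$, where
\begin{gather*}
\cA\Phi=\big(v,\,w,\,-(a+\gamma)w-Az-By\big),\\
\cD(\cA)=\{\Phi\in\HH:\ y\in V,\ Az+By\in L^2(\Omega)\},\\
\cF(\Phi,\Phi')=\big(0,\,0,\,\beta(uw'+vv')\big).
\end{gather*}

\subsection{Main Results}

Generation requires no geometric condition.

\begin{theorem}\label{gen}
The operator $\cA$ generates a $C_0$--semigroup $S(t)$ on $\HH$. It restricts to a $C_0$--semigroup $T(t)$ on $\HH_1$, whose generator is the part of $\cA$ in $\HH_1$.
\end{theorem}

For stability we restrict the shape of $\Gamma_0$, but not that of $\Gamma_1$.

\begin{assumption}\label{geo}
One of the following conditions holds.
\begin{itemize}
\item[\rm(a)] $\Gamma_0$ is star--shaped and convex: there are $x_0\in\R^d$ and a convex $C^1$ function $\ell$ such that, on $\Gamma_0$,
\[
(x-x_0)\cdot\nu\leq0,\qquad \ell=0,\qquad \nabla\ell\neq0,\qquad \nu=\nabla\ell/|\nabla\ell| .
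\]
\item[\rm(b)] On a neighborhood of $\overline\Omega$ there is a real Lipschitz vector field $h$ such that
\begin{equation}\label{field}
h\cdot\nu=0\ \text{ on }\Gamma_0,\qquad Dh(x)\,\xi\cdot\xi\geq|\xi|^2\ \text{ for a.e. $x$ and all }\xi\in\R^d .
\end{equation}
\end{itemize}
\end{assumption}

Condition (a) is the hypothesis of \cite{BL}, with the orientation of the level set made explicit. It is used there only to obtain from \cite{LTZ} a $C^2$ field as in (b). Thus (b) includes every geometry that admits the multiplier of \cite{BL}. We prove in Lemma \ref{kirsz} that (a) implies (b).

\begin{theorem}[\bf Linear stability at two levels]\label{lin}
Suppose that Assumption \ref{geo} holds and that $\gamma\geq0$.
\begin{itemize}
\item[\rm(i)] There is $\omega_0>0$ such that $\|S(t)\|_{\cL(\HH)}\lesssim e^{-\omega_0t}$.
\item[\rm(ii)] If $0<\omega_1<\min\{\omega_0,a\}$, then $\|T(t)\|_{\cL(\HH_1)}\lesssim e^{-\omega_1t}$.
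\end{itemize}
\end{theorem}

Fix such an $\omega_1$. A \emph{global mild solution} of \eqref{normal} is a function $\Phi\in C([0,\infty);\HH_1)$ with
\begin{equation}\label{mild}
\Phi(t)=T(t)\Phi_0+\int_0^tT(t-\sigma)\cF(\Phi(\sigma),\Phi(\sigma))\,d\sigma .
\end{equation}

\begin{theorem}[\bf Global existence]\label{glob}
Under the hypotheses of Theorem \ref{lin} there is $\varepsilon>0$ such that every $\Phi_0\in\HH_1$ with
\begin{equation}\label{small}
\|\Phi_0\|_\HH+\|u_0\|_{L^\infty(\Omega)}\leq\varepsilon
\end{equation}
gives rise to a unique global mild solution. For every $R>0$ there is $\rho>0$ such that \eqref{small} holds whenever $\|\Phi_0\|_{\HH_1}\leq R$ and $\|\Phi_0\|_\HH<\rho$, and the corresponding trajectories stay in a fixed ball of $\HH_1$.
\end{theorem}

\begin{theorem}[\bf Nonlinear stability]\label{dec}
There is $M>0$ such that all the solutions in Theorem \ref{glob} satisfy, for $t\geq0$,
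\[
\|\Phi(t)\|_{\HH_1}\leq Me^{-\omega_1t}\|\Phi_0\|_{\HH_1},\qquad
\|\Phi(t)\|_{\HH}\leq Me^{-\omega_1t}\|\Phi_0\|_{\HH}.
\]
\end{theorem}

\begin{remark}
The radius $\rho$ depends on $R$. The statements in \cite{BL} do not display this dependence, but the proof in \cite[Section 5]{BL} fixes a bound for $\|\Phi_0\|_{\HH_1}$ before choosing $\rho$, and we read the statements accordingly. We do not claim a radius $\rho$ independent of $R$. The threshold $\varepsilon$ and the constant $M$ are independent of $R$, which goes beyond the argument of \cite{BL}.
\end{remark}

\begin{remark}
The regularity of the interface is not specified in \cite{BL}. We use it in Lemma \ref{inter} and make no claim for irregular partitions. The interface cannot be assumed empty: a field satisfying \eqref{field} is tangent to $\Gamma_0$ and has positive surface divergence there, so $\Gamma_0$ contains no whole component of $\Gamma$. Since $\dn u$ may jump across $\mathcal I$, we never use $H^2$ regularity of solutions.
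\end{remark}

\subsection{Discussion}

The proof of linear decay in \cite{BLR,BL} combines space--time multipliers with three substantial ingredients. These are the vector field of \cite{LTZ}, a pseudodifferential estimate of tangential traces on $\Gamma_1$ going back to \cite{LT}, and a compactness argument that relies on unique continuation for the wave equation. We keep the idea of a multiplier tangent to $\Gamma_0$, which is due to \cite{LTZ}, but we use none of these three results. The simplifications are as follows.

\begin{itemize}
\item[\bf a)] We work at a fixed frequency. Tangential traces are then estimated by pairing the solution, in Rellich's identity, with the solution of a damped Dirichlet problem (Lemma \ref{trace}). Unique continuation reduces to analyticity of solutions of the Helmholtz equation.
\item[\bf b)] A Lipschitz multiplier is enough, since it can be smoothed at a scale depending on the frequency. Such a field is constructed in a few lines (Lemma \ref{kirsz}).
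\item[\bf c)] The operator $S(t)-e^{-at}I$ maps $\HH$ into $\HH_1$. So decay on $\HH$ passes to every space between $\HH_1$ and $\HH$, with no higher--order multiplier.
\item[\bf d)] On one such space the nonlinearity is a bounded quadratic map. A single contraction replaces the two--level fixed point and the Gronwall--Beesack argument of \cite{BL}.
\end{itemize}

Several of these steps have precedents. Lemma \ref{rellich} is classical \cite{Rel,Nec}. The Dirichlet estimate inside Lemma \ref{trace} is a stationary form of the hidden regularity of \cite{LLT}. Our trace bounds are related to the sharp estimates of Tataru \cite{Tat}. For Neumann quasimodes, Barnett, Hassell and Tacy \cite{BHT} proved estimates of that kind without microlocal analysis. Lemma \ref{kirsz} uses Minty's passage from monotone maps to contractions \cite{Min}. The identity behind c) is a weak form of a computation used for generation in \cite{MMT,BL}. Smallness in the lower norm comes from \cite{BCL}, and the role of $\|u\|_{L^\infty}$ in continuing solutions of the Dirichlet problem was shown in \cite{NW}.

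Besides textbook facts on semigroups, Sobolev spaces and the Laplacian on smooth domains, we use four classical results: the Huang--Pr\"uss criterion, Kirszbraun's theorem, an inequality of Hardy and Littlewood, and the $W^{1,4}$ estimate for the Neumann problem. Each is stated where it is applied.

\section{Generation on Both Levels -- Proof of Theorem \ref{gen}}\label{secgen}

In the variables $(u,z,y)$ the operator $\cA$ becomes
\begin{equation}\label{zform}
(u,z,y)\mapsto(z-au,\ y,\ -Az-By-\gamma w),\qquad w=y-az+a^2u .
\end{equation}
This is a bounded perturbation of $\cA_0(u,z,y)=(0,y,-Az-By)$. The operator $\cA_0$ is dissipative, because $\re(\cA_0\Psi,\Psi)_\HH=-\langle By,y\rangle$ for $\Psi=(u,z,y)$. The equation $(I-\cA_0)\Psi=(f_1,f_2,f_3)$ amounts to
\[
u=f_1,\qquad z=y+f_2,\qquad (I+A+B)y=f_3-Af_2,
\]
and is solvable by the Lax--Milgram lemma. By the Lumer--Phillips theorem $\cA_0$, and hence $\cA$, generates a $C_0$--semigroup on $\HH$.

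For the higher level consider the bounded map
\[
q:\HH\to V',\qquad q(\Phi)=w+Au+Bv .
\]
The space $\HH_1$ consists of the $\Phi\in\HH$ with $q(\Phi)\in L^2(\Omega)$, and $\|\Phi\|_\HH+\|q(\Phi)\|$ is an equivalent norm on it. Substituting the definition of $\cA$, we find
\[
q(\cA\Phi)=-a\,q(\Phi)-\gamma w,\qquad\Phi\in\cD(\cA).
\]
Put $K(t)=S(t)-e^{-at}I$, and let $w(t)$ be the third component of $S(t)\Phi_0$. Integrating the resulting differential equation for $q(S(t)\Phi_0)$ gives
\begin{equation}\label{smooth}
q(K(t)\Phi_0)=-\int_0^te^{-a(t-\sigma)}\gamma w(\sigma)\,d\sigma .
\end{equation}
This holds in $V'$ for $\Phi_0\in\cD(\cA)$, and by density for all $\Phi_0\in\HH$. The right side is a continuous $L^2(\Omega)$--valued function of $t$. Hence $K(t)\in\cL(\HH,\HH_1)$, and $t\mapsto K(t)\Phi_0$ is continuous in $\HH_1$.

It follows that $S(t)=e^{-at}I+K(t)$ restricts to a $C_0$--semigroup on every Banach space $\XX$ with continuous inclusions $\HH_1\subset\XX\subset\HH$. The generator of such a restriction is the part of $\cA$ in $\XX$ \cite[II.2.3]{EN}. The choice $\XX=\HH_1$ proves the theorem. \qed

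\section{Linear Decay -- Proof of Theorem \ref{lin}}

\subsection{The multiplier}

\begin{lemma}\label{kirsz}
In Assumption \ref{geo}, {\rm(a)} implies {\rm(b)}.
\end{lemma}

\begin{proof}
On $\Gamma_0$ let $m=-(x-x_0)\cdot\nu\geq0$ and $h_0=x-x_0+m\nu$. This field is tangent to $\Gamma_0$ and is Lipschitz, with some constant $L\geq1$. Convexity of $\ell$ gives $(x-x')\cdot\nu(x)\geq0$ for all $x,x'\in\Gamma_0$, so
\[
(h_0(x)-h_0(x'))\cdot(x-x')\geq|x-x'|^2 .
\]
Expanding the square, we see that $G(x)=x-L^{-2}h_0(x)$ is Lipschitz on $\Gamma_0$ with constant $L'=(1-L^{-2})^{1/2}<1$. Kirszbraun's theorem \cite{Kir} states that a Lipschitz map from a subset of $\R^d$ to $\R^d$ extends to $\R^d$ with the same constant. Extend $G$ in this way. Then $h(x)=(x-G(x))/(1-L')$ satisfies \eqref{field}.
\end{proof}

From now on $h$ is as in \eqref{field}. Note that $\Gamma_1\neq\emptyset$, since $\int_\Gamma h\cdot\nu=\int_\Omega\dv h>0$.

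\subsection{Boundary traces -- Rellich's identity}

Let $\cW=\{z\in H^1(\Omega):\Delta z\in L^2(\Omega),\ \dn z\in L^2(\Gamma)\}$, and let $\tg$ be the tangential gradient. For a frequency $\mu\geq1$ we set
\begin{align*}
P&=\Delta+\mu^2, & [z]&=\|\nabla z\|+\mu\|z\|+\|Pz\|,\\
Q(z,\varphi)&=(\tg z,\tg\varphi)_\Gamma-\mu^2(z,\varphi)_\Gamma, &
|\varphi|_\mu^2&=\|\tg\varphi\|_\Gamma^2+\mu^2\|\varphi\|_\Gamma^2 .
\end{align*}

\begin{lemma}\label{rellich}
Functions in $\cW$ have traces in $H^1(\Gamma)$. Let $z,\psi\in\cW$, let $X\in C^1(\overline\Omega;\R^d)$, and put $\Lambda=\nabla z\cdot\nabla\bar\psi-\mu^2z\bar\psi$. Then, with $\nabla=\tg+\nu\dn$ on $\Gamma$,
\begin{multline}\label{rel}
\int_\Omega\Big(Pz\,(X\cdot\nabla\bar\psi)+(X\cdot\nabla z)\,P\bar\psi+(DX+DX^\top)\nabla z\cdot\nabla\bar\psi-(\dv X)\Lambda\Big)\\
=\int_\Gamma\Big(\dn z\,(X\cdot\nabla\bar\psi)+(X\cdot\nabla z)\,\dn\bar\psi-(X\cdot\nu)\Lambda\Big).
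\end{multline}
In particular,
\begin{equation}\label{nrm}
\big|Q(z,\psi)-(\dn z,\dn\psi)_\Gamma\big|\lesssim[z]\,[\psi].
\end{equation}
\end{lemma}

\begin{proof}
For $z,\psi\in H^2(\Omega)$, identity \eqref{rel} is the divergence theorem for the field
\[
(X\cdot\nabla\bar\psi)\nabla z+(X\cdot\nabla z)\nabla\bar\psi-\Lambda X ,
\]
and \eqref{nrm} follows by fixing an $X$ equal to $\nu$ on $\Gamma$.

Given $z\in\cW$, choose smooth $g_j\to\dn z$ in $L^2(\Gamma)$, and let $z_j\in H^2(\Omega)$ solve $(1-\Delta)z_j=(1-\Delta)z$ with $\dn z_j=g_j$. Then $z_j\to z$ in $H^1(\Omega)$ and $\Delta z_j\to\Delta z$ in $L^2(\Omega)$. By \eqref{nrm} with both arguments equal to $z_i-z_j$, the traces converge in $H^1(\Gamma)$. We approximate $\psi$ in the same way and pass to the limit.
\end{proof}

The next lemma is the main step. It bounds $Q(z,\varphi)$ for an arbitrary boundary function $\varphi$, with a gain when $\mu\|\varphi\|_\Gamma$ is small.

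\begin{lemma}\label{trace}
For $z\in\cW$ and $\varphi\in H^1(\Gamma)$,
\[
|Q(z,\varphi)|\lesssim\|\dn z\|_\Gamma\,|\varphi|_\mu+[z]\,\big(\mu\|\varphi\|_\Gamma\,|\varphi|_\mu\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
By density we may assume that $\varphi$ is smooth. Since Dirichlet eigenvalues are real, there is $\psi\in H^2(\Omega)$ with $P\psi=i\mu\psi$ in $\Omega$ and $\psi=\varphi$ on $\Gamma$. Green's formula gives
\[
\|\nabla\psi\|^2-\mu^2\|\psi\|^2+i\mu\|\psi\|^2=(\dn\psi,\varphi)_\Gamma .
\]
Taking first the imaginary part and then the real part, we obtain
\[
[\psi]^2\lesssim\mu\|\varphi\|_\Gamma\|\dn\psi\|_\Gamma .
\]
Now \eqref{nrm} for the pair $(\psi,\psi)$ yields $\|\dn\psi\|_\Gamma^2\lesssim|\varphi|_\mu^2+|\varphi|_\mu\|\dn\psi\|_\Gamma$. Therefore $\|\dn\psi\|_\Gamma\lesssim|\varphi|_\mu$ and $[\psi]^2\lesssim\mu\|\varphi\|_\Gamma|\varphi|_\mu$. Insert these two bounds in \eqref{nrm} for the pair $(z,\psi)$.
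\end{proof}

Thus the trace of $z$ approximately solves the Helmholtz equation on $\Gamma$. This lets us pass from a bound for $\mu z$ on $\Gamma_1$ to a bound for $\tg z$ on $\Gamma_1$, up to the interface.

\begin{lemma}\label{inter}
Let $\mu$ be large, and let $z\in H^1(\Gamma)$ satisfy
\[
\mu\|z\|_{\Gamma_1}\leq1,\qquad|z|_\mu\leq\sqrt\mu,\qquad|Q(z,\varphi)|\leq|\varphi|_\mu\quad\text{for all }\varphi\in H^1(\Gamma).
\]
Then $\|\tg z\|_{\Gamma_1}\lesssim1$.
\end{lemma}

\begin{proof}
Near $\mathcal I$ use geodesic normal coordinates $(r,\theta)$ on $\Gamma$. Here $r$ is the signed distance to $\mathcal I$, positive in $\Gamma_1$, and $\theta$ is arc length on $\mathcal I$. If $d=2$, the variable $\theta$ is absent. The metric of $\Gamma$ differs by $O(|r|)$ from the flat metric $dr^2+d\theta^2$ of $Z=\R\times\mathcal I$. Let $Q_Z$ be the analogue of $Q$ on $Z$. We keep the notation $|\cdot|_\mu$ there.

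Fix a real $\chi_0\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and put $\chi=\chi_0(\sqrt\mu\,r)$ and $g=\chi z$. For $\varphi\in H^1(Z)$,
\[
Q_Z(g,\varphi)=Q_Z(z,\chi\varphi)+\int_Z\nabla\chi\cdot(z\nabla\bar\varphi-\bar\varphi\nabla z)
=Q(z,\chi\varphi)+O\big(\mu^{-1/2}|z|_\mu|\varphi|_\mu\big),
\]
because $|\nabla\chi|\lesssim\sqrt\mu$, and $|r|\leq\mu^{-1/2}$ on the support of $\chi$. Hence $|Q_Z(g,\varphi)|\lesssim|\varphi|_\mu$.

Take the Fourier transform in $r$ and Fourier series in $\theta$, with joint frequency $\xi$. The last bound says that
\[
\frac{|\xi|^2-\mu^2}{(|\xi|^2+\mu^2)^{1/2}}\,\widehat g(\xi)\quad\text{has $L^2$ norm}\lesssim1 .
\]
Write $g=g_0+g_1$, where $g_0$ carries the frequencies $|\xi|\leq2\mu$ and $g_1$ the others. Then
\[
|g_1|_\mu\lesssim1,\qquad\|(\partial_r^2+\partial_\theta^2+\mu^2)g_0\|_Z\lesssim\mu .
\]
On $Z_+=\{r>0\}$ we have $\|g_0\|_{Z_+}\leq\|g\|_{Z_+}+\|g_1\|_Z\lesssim\mu^{-1}$. For each $r$, the function $g_0(r,\cdot)$ has frequencies at most $2\mu$. Consequently
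\[
\|\partial_\theta g_0\|_{Z_+}\lesssim1,\qquad\|\partial_\theta^2g_0\|_{Z_+}\lesssim\mu,\qquad\text{and so}\qquad\|\partial_r^2g_0\|_{Z_+}\lesssim\mu .
\]
The inequality $\|f'\|^2\leq2\|f\|\,\|f''\|$ for norms in $L^2(0,\infty)$ \cite[Theorem 259]{HLP} now gives $\|\partial_rg_0\|_{Z_+}\lesssim1$. We have shown that $\|\tg g\|_{\Gamma_1}\lesssim1$.

Finally, let $\varphi=z-g$ on $\Gamma_1$ and $\varphi=0$ elsewhere. This function vanishes near $\mathcal I$, so it lies in $H^1(\Gamma)$, and $|\varphi|_\mu\lesssim1+\|\tg z\|_{\Gamma_1}$. The lemma follows from
\[
\|\tg z\|_{\Gamma_1}^2=Q(z,\varphi)+\mu^2(z,\varphi)_{\Gamma_1}+(\tg z,\tg g)_{\Gamma_1}\lesssim1+\|\tg z\|_{\Gamma_1}.\qedhere
\]
\end{proof}

\subsection{From the boundary to the interior -- High frequencies}

In the rest of this section we work with sequences and omit their index. All limits and the symbols $O$, $o$ refer to that index.

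\begin{proposition}\label{high}
Let $\mu\to\infty$, and let $z\in\cW$ satisfy $\dn z=-\kappa_0z$ on $\Gamma_0$ and
\[
[z]=O(1),\qquad\|Pz\|+\mu\|z\|_{\Gamma_1}+\|\dn z\|_{\Gamma_1}\to0 .
\]
Then $\|\nabla z\|+\mu\|z\|\to0$.
\end{proposition}

\begin{proof}
Since $\|z\|_\Gamma^2\lesssim\|z\|\,\|z\|_V\to0$, we have $\|\dn z\|_\Gamma\to0$. For smooth functions $f$ with $\|f\|_{L^\infty}=O(1)$ and $\|\nabla f\|_{L^\infty}=o(\mu)$, Green's formula therefore gives
\begin{equation}\label{equi}
\int_\Omega f\big(|\nabla z|^2-\mu^2|z|^2\big)=\int_\Gamma f\bar z\,\dn z-\int_\Omega\bar z\,(\nabla f\cdot\nabla z+fPz)\to0 .
\end{equation}
Let $X$ be smooth real fields with $\|X\|_{C^1}=O(1)$ and $\|X\|_{C^2}=o(\mu)$. We take $\psi=z$ in \eqref{rel} and $f=\dv X$ in \eqref{equi}, and obtain
\begin{equation}\label{mult}
2\re\int_\Omega DX\,\nabla z\cdot\nabla\bar z
=2\re\int_\Gamma\dn z\,(X\cdot\nabla\bar z)-\int_\Gamma(X\cdot\nu)\big(|\nabla z|^2-\mu^2|z|^2\big)+o(1).
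\end{equation}

\medskip\noindent\emph{Step 1: a bound on the whole boundary.} We claim that
\begin{equation}\label{whole}
N:=1+\|\nabla z\|_\Gamma^2+\mu^2\|z\|_\Gamma^2=o(\mu).
\end{equation}
Fix a smooth $s\geq0$ on $\overline\Omega$ that equals the distance to $\Gamma$ near $\Gamma$. The field $X=\mu^{-1/2}(1-e^{-\sqrt\mu s})\nabla s$ vanishes on $\Gamma$ and satisfies
\[
DX=e^{-\sqrt\mu s}\,\nabla s\otimes\nabla s+O(\mu^{-1/2}),\qquad\|X\|_{C^2}=O(\sqrt\mu).
\]
So \eqref{mult} gives $\int_\Omega e^{-\sqrt\mu s}|\nabla s\cdot\nabla z|^2\to0$. As $\nabla s=-\nu$ on $\Gamma$,
\[
\mu\|z\|_\Gamma^2=-\mu\int_\Omega\dv\big(e^{-\sqrt\mu s}|z|^2\nabla s\big)
\lesssim\mu^{3/2}\|z\|^2+\mu\|z\|\,\big\|e^{-\sqrt\mu s}\,\nabla s\cdot\nabla z\big\|\to0 .
\]
Moreover $\|\tg z\|_\Gamma^2=\mu^2\|z\|_\Gamma^2+O(1)$ by \eqref{nrm}. This proves \eqref{whole}. In particular $\|z\|_\Gamma\|\nabla z\|_\Gamma\leq N/\mu\to0$.

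\medskip\noindent\emph{Step 2: the boundary terms.} By Lemma \ref{trace} and \eqref{whole}, a fixed positive multiple of $z$ satisfies the hypotheses of Lemma \ref{inter}. Hence $\|\nabla z\|_{\Gamma_1}=O(1)$, and
\begin{equation}\label{cross}
\int_\Gamma|\dn z|\,|\nabla z|\lesssim\|\dn z\|_{\Gamma_1}\|\nabla z\|_{\Gamma_1}+\|z\|_{\Gamma_0}\|\nabla z\|_{\Gamma_0}\to0 .
\end{equation}
The function $\varphi=(h\cdot\nu)z\in H^1(\Gamma)$ vanishes on $\Gamma_0$. Thus $|\varphi|_\mu=O(1)$ and $\mu\|\varphi\|_\Gamma\to0$, and Lemma \ref{trace} shows that $Q(z,\varphi)\to0$. Therefore
\begin{equation}\label{flux}
\int_\Gamma(h\cdot\nu)\big(|\nabla z|^2-\mu^2|z|^2\big)
=Q(z,\varphi)+O\big(\|z\|_\Gamma\|\nabla z\|_\Gamma+\|\dn z\|_\Gamma^2\big)\to0 .
\end{equation}

\medskip\noindent\emph{Step 3: the interior.} Let $X$ be the convolution of $h$ with a nonnegative mollifier of width $\eta=(\mu N)^{-1/2}\to0$. Then $\|X\|_{C^1}=O(1)$, $\|X\|_{C^2}=O(1/\eta)=o(\mu)$, and $|X-h|\lesssim\eta$. The lower bound on $Dh$ in \eqref{field} passes to $DX$. So \eqref{mult}, \eqref{cross} and \eqref{flux} give
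\[
\|\nabla z\|^2\lesssim\eta N+o(1)=(N/\mu)^{1/2}+o(1)\to0 .
\]
Finally, $\mu\|z\|\to0$ by \eqref{equi} with $f=1$.
\end{proof}

\subsection{Proof of Theorem \ref{lin}}

\begin{proof}[\bf Part (i)]
The energy $E_1$ of \cite{BLR,BL} corresponds to the bounded nonnegative Hermitian form
\[
E(\Phi,\Phi')=\langle Az,z'\rangle+(y,y')+a(\gamma v,v')
\]
on $\HH$. From \eqref{zform} and $y=w+av$ we get
\begin{equation}\label{diss}
\re E(\cA\Phi,\Phi)=-\langle By,y\rangle-(\gamma w,w)\leq0,\qquad\Phi\in\cD(\cA).
\end{equation}
So $\|z\|_V+\|y\|\lesssim\|\Phi_0\|_\HH$ along the flow. The same bound for $\|u\|_V$ follows from $u_t+au=z$. Thus $S(t)$ is bounded.

The Huang--Pr\"uss criterion \cite{Hua,Pru} states that a bounded $C_0$--semigroup on a Hilbert space is exponentially stable if the resolvent of its generator exists and is bounded on $i\R$. A spectral point of $\cA$ on $i\R$ would lie on the boundary of the spectrum, and would therefore be an approximate eigenvalue. So, if (i) fails, there are sequences $\mu\in\R$ and $\Phi\in\cD(\cA)$ with
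\[
\|\Phi\|_\HH=1,\qquad(i\mu-\cA)\Phi\to0\ \text{ in }\HH .
\]
By complex conjugation we may assume that $\mu\geq0$.

Since $\re E((i\mu-\cA)\Phi,\Phi)\to0$, identity \eqref{diss} gives $\|y\|_{\Gamma_1}\to0$ and $\|\gamma w\|\to0$. The first two components of \eqref{zform} give
\[
(i\mu+a)u-z\to0\quad\text{and}\quad f:=i\mu z-y\to0\qquad\text{in }V,
\]
and the third then becomes
\begin{equation}\label{helm}
Az+By-\mu^2z-i\mu f\to0\qquad\text{in }L^2(\Omega).
\end{equation}
It suffices to prove that $\|z\|_V+\mu\|z\|\to0$ along a subsequence. Indeed, this implies $\|u\|_V+\|y\|\to0$, which contradicts $\|\Phi\|_\HH=1$. After passing to a subsequence, we are in one of two cases.

\medskip\noindent\emph{Case 1: $\mu\to\mu_*<\infty$.} We may assume that $z\to z_*$ weakly in $V$, hence strongly in $L^2(\Omega)$ and $L^2(\Gamma)$. Then $Az_*=\mu_*^2z_*$, and $\mu_*z_*=0$ on $\Gamma_1$. If $\mu_*=0$, then $z_*=0$. If $\mu_*>0$, both $z_*$ and $\dn z_*$ vanish on $\Gamma_1$. Extend $z_*$ by zero to the union of $\Omega$ and a small ball centered on $\Gamma_1$. The extension solves the Helmholtz equation, so it is analytic, and again $z_*=0$. Thus $\|z\|\to0$, and pairing \eqref{helm} with $z$ gives $\|z\|_V\to0$.

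\medskip\noindent\emph{Case 2: $\mu\to\infty$.} We remove the term $i\mu f$ from \eqref{helm} by a small correction. Let $p\in V$ solve $Ap+\mu^2p=-i\mu f$. Then $Ap\in V$, and pairing the equation with $Ap$ gives
\[
\|Ap\|^2+\mu^2\|p\|_V^2\leq\|f\|_V\,\mu\|p\|_V .
\]
Hence $\|Ap\|+\mu\|p\|_V\to0$. By \eqref{helm}, the function $\zeta=z-p$ satisfies
\[
A\zeta+By-\mu^2\zeta=(Az+By-\mu^2z-i\mu f)-2Ap\to0\qquad\text{in }L^2(\Omega).
\]
In view of \eqref{green}, this means that $\zeta\in\cW$, $\|P\zeta\|\to0$, $\dn\zeta=-\kappa_0\zeta$ on $\Gamma_0$, and $\dn\zeta=-\kappa_1y\to0$ in $L^2(\Gamma_1)$. Also $\zeta$ is bounded in $V$, while $i\mu\zeta=y+f-i\mu p$ is bounded in $L^2(\Omega)$ and tends to zero in $L^2(\Gamma_1)$. Proposition \ref{high} gives $\|\zeta\|_V+\mu\|\zeta\|\to0$, and the same follows for $z$.
\end{proof}

\begin{proof}[\bf Part (ii)]
By \eqref{smooth} and part (i),
\[
\|K(t)\|_{\cL(\HH,\HH_1)}\lesssim e^{-\omega_0t}+e^{-at}+\int_0^te^{-a(t-\sigma)}e^{-\omega_0\sigma}\,d\sigma\lesssim e^{-\omega_1t}.
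\]
Since $S(t)=e^{-at}I+K(t)$, we conclude that
\begin{equation}\label{between}
\|S(t)\|_{\cL(\XX)}\leq C_\XX\,e^{-\omega_1t}
\end{equation}
for every Banach space $\XX$ with continuous inclusions $\HH_1\subset\XX\subset\HH$. Take $\XX=\HH_1$.
\end{proof}

\section{Proof of Theorem \ref{glob} -- Global Solutions by One Contraction}\label{secglob}

We work in the Banach space
\[
\YY=\{\Phi\in\HH:\ u\in L^\infty(\Omega)\},\qquad\|\Phi\|_\YY=\|\Phi\|_\HH+\|u\|_{L^\infty}.
\]

\begin{lemma}\label{emb}
We have $\HH_1\subset\YY$, and $\|\Phi\|_\YY\lesssim\|\Phi\|_\HH^{1/3}\|\Phi\|_{\HH_1}^{2/3}$.
\end{lemma}

\begin{proof}
Since $d\leq3$, functions in $V$ have traces in $L^4(\Gamma)$, and functions in $W^{1,4/3}(\Omega)$ lie in $L^2(\Omega)$ and have traces in $L^{4/3}(\Gamma)$. So for $\Phi\in\HH_1$ and $\varphi\in V$,
\[
|(\nabla u,\nabla\varphi)|=\big|(\Delta u,\varphi)+(\kappa_0u,\varphi)_{\Gamma_0}+(\kappa_1v,\varphi)_{\Gamma_1}\big|
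\lesssim\|\Phi\|_{\HH_1}\|\varphi\|_{W^{1,4/3}}.
\]
The $L^p$ theory of the Neumann problem on a smooth bounded domain \cite{SS} says that if $u\in V$ and $|(\nabla u,\nabla\varphi)|\leq\|\varphi\|_{W^{1,4/3}}$ for all $\varphi\in V$, then $\|\nabla u\|_{L^4}\lesssim1$. Thus $\|u\|_{W^{1,4}}\lesssim\|\Phi\|_{\HH_1}$. We conclude with the embedding $V\subset L^6(\Omega)$ and the Gagliardo--Nirenberg inequality $\|u\|_{L^\infty}\lesssim\|u\|_{L^6}^{1/3}\|u\|_{W^{1,4}}^{2/3}$.
\end{proof}

Let $\XX$ denote any of the spaces $\HH$, $\YY$, $\HH_1$. By Section \ref{secgen}, Lemma \ref{emb} and \eqref{between}, $S(t)$ is a $C_0$--semigroup on each of them, and $\|S(t)\|_{\cL(\XX)}\leq M_1e^{-\omega_1t}$ with a common constant $M_1$. Put
\[
\tn{\Phi}_\XX=\sup_{t\geq0}e^{\omega_1t}\|\Phi(t)\|_\XX,\qquad
J(\Phi,\Phi')(t)=\int_0^tS(t-\sigma)\cF(\Phi(\sigma),\Phi'(\sigma))\,d\sigma .
\]
Because $V\subset L^4(\Omega)$, the bilinear map $\cF$ satisfies
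\begin{equation}\label{bil}
\|\cF(\Phi,\Phi')\|_{\HH_1}=\beta\|uw'+vv'\|\lesssim\|\Phi\|_\YY\|\Phi'\|_\HH .
\end{equation}
Hence $J(\Phi,\Phi')\in C([0,\infty);\HH_1)$ whenever $\Phi,\Phi'\in C([0,\infty);\YY)$. Since
\[
\int_0^te^{-\omega_1(t-\sigma)}e^{-2\omega_1\sigma}\,d\sigma\leq\omega_1^{-1}e^{-\omega_1t},
\]
there is a constant $M_2$ such that, for all three choices of $\XX$,
\begin{equation}\label{duh}
\tn{J(\Phi,\Phi')}_\XX\leq M_2\,\tn{\Phi}_\YY\,\tn{\Phi'}_\HH .
\end{equation}

Set $r=1/(4M_2)$ and $\varepsilon=r/(2M_1)$, and let $\Phi_0\in\HH_1$ satisfy \eqref{small}, that is, $\|\Phi_0\|_\YY\leq\varepsilon$. Consider the map $\Theta(\Phi)=S(\cdot)\Phi_0+J(\Phi,\Phi)$ on the complete metric space
\[
\{\Phi\in C([0,\infty);\YY):\ \tn{\Phi}_\YY\leq r\}.
\]
By \eqref{duh} and bilinearity,
\[
\tn{\Theta(\Phi)}_\YY\leq\frac r2+\frac r4,\qquad
\tn{\Theta(\Phi)-\Theta(\Phi')}_\YY\leq\frac12\tn{\Phi-\Phi'}_\YY .
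\]
So $\Theta$ has a fixed point $\Phi$. Both terms of $\Theta(\Phi)$ are continuous in $\HH_1$, and therefore $\Phi$ is a global mild solution. By \eqref{bil} and Lemma \ref{emb} the nonlinearity is Lipschitz on bounded subsets of $\HH_1$, so Gronwall's lemma gives uniqueness among all solutions of \eqref{mild}.

If $\|\Phi_0\|_{\HH_1}\leq R$ and $\|\Phi_0\|_\HH<\rho$, then $\|\Phi_0\|_\YY\lesssim\rho^{1/3}R^{2/3}$ by Lemma \ref{emb}. Thus \eqref{small} holds once $\rho R^2$ is small enough. For such data \eqref{duh} gives $\tn{\Phi}_{\HH_1}\leq M_1R+r/4$. \qed

\section{Proof of Theorem \ref{dec} -- Nonlinear Decay}

Let $\Phi$ be the solution of Section \ref{secglob}, and let $\XX$ be $\HH$ or $\HH_1$. From \eqref{duh} and $\tn{\Phi}_\YY\leq r$ we get
\[
\tn{\Phi}_\XX\leq M_1\|\Phi_0\|_\XX+\tfrac14\tn{\Phi}_\HH<\infty .
\]
Since $\tn{\Phi}_\HH\leq\tn{\Phi}_\XX$, the last term can be absorbed on the left. The theorem follows with $M=4M_1/3$. \qed

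\end{document}
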